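\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,bm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Power differences in bounded degree]{Power differences and periodic points over number fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Points of bounded degree, Fermat curve, periodic point, superelliptic Jacobian}
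\subjclass{Primary 11G35; Secondary 11D41, 11G30, 37P05}

\begin{document}

\begin{abstract}
Lang's conjecture predicts that a set of numbers whose pairwise differences are all $m$th powers in a number field $K$ has size bounded in terms of $m$ and the degree of $K$ alone. We prove this unconditionally for every $m\ge 3$. As an application, we bound the primes dividing the period of a $K$-rational periodic point of $z^d+c$, where $d\ge 4$, uniformly over all fields $K$ of bounded degree whose class number is prime to $d-1$. We also show that, for odd $m\ge 3$, the degree of the $m$-division field of the Jacobian of $y^m=f(x)$ tends to infinity with the genus.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}
Let $K$ be a field of characteristic $0$ and $m\ge 2$ an integer. A sequence $x_1,\ldots,x_n$ of distinct elements of $K$ will be called an $\bm{m}$\textbf{-clique} in $K$ if $x_j-x_i$ is an $m$th power in $K$ whenever $i<j$. The integer $n$ is the \textbf{length} of the clique. For $D\ge 1$ we write $N(m,D)$ for the supremum of the lengths of $m$-cliques in number fields of degree at most $D$.

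Local fields contain cliques of every length. Any increasing sequence is an $m$-clique in $\R$, and if $t$ is a sufficiently high power of $p^m$, then $-t,-t^2,\ldots,-t^n$ is an $m$-clique in $\Q_p$. The finiteness of $N(m,D)$ is therefore a global question.

A point $x\in K$ is \textbf{periodic} for a polynomial $f\in K[z]$ if it is fixed by some iterate $f^n$ with $n\ge 1$, and the least such $n$ is its \textbf{period}. If $K$ is a number field and $S$ is a finite set of places containing the archimedean ones, we denote by $\calO_S$ the ring of $S$-integers of $K$. For $c\in K$, the \textbf{pole class group} $\Cl_S(c)$ is the subgroup of the class group of $\calO_S$ generated by the primes $v\notin S$ with $v(c)<0$. Finally, $A[m]$ denotes the $m$-torsion subgroup of an abelian group or abelian variety $A$.

\subsection{Uniformity in the number field} Erd\H{o}s and Moser asked whether there are arbitrarily large sets of integers whose pairwise sums are all squares; see \cite[D15]{guy}. To our knowledge this question and its analogue for differences are both open. Differences of higher powers are more accessible, because the identity
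\[(x_2-x_1)+(x_l-x_2)=x_l-x_1\]
turns an $m$-clique of length $n$ into $n-2$ distinct points on the Fermat curve of degree $m$. Thus $N(m,1)=2$ for $m\ge 3$ by Wiles's theorem \cite{wiles}, and for $m\ge 4$ the $m$-cliques in any one number field have bounded length by Faltings's theorem \cite{faltings_mordell}.

When the field varies, this argument works only if $D$ is small compared with $m$. Frey's theorem \cite{frey} shows that the Fermat curve has finitely many points of degree at most $D$ if $m>2D+1$, and Debarre and Klassen \cite{debarre-klassen} show the same for $m\ge\max\{7,D+2\}$. Once $D\ge m-1$, the curve has infinitely many such points. Xarles \cite{xarles} obtained bounds in every degree for the related problem of powers in arithmetic progression. There the configurations lie on a sequence of curves of growing gonality, whereas cliques lie on varieties of growing dimension.

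For general $D$, the finiteness of $N(m,D)$ is a consequence of Lang's conjecture on varieties of general type. Indeed, extending work of Caporaso, Harris, and Mazur \cite{chm}, Pacelli \cite{pacelli} deduced from that conjecture a bound for the number of $K$-rational points on a curve of genus $g\ge 2$ which depends only on $g$ and $[K:\Q]$. One applies this to the curve $y_i^m=x-x_i$, $1\le i\le 5$. We are not aware of an earlier unconditional proof for any pair $(m,D)$ with $D\ge m$.

The same contrast between one field and all fields of a given degree appears in arithmetic dynamics. Morton and Silverman \cite{morton-silverman} conjectured, in analogy with Merel's theorem \cite{merel}, that the number of $K$-rational pre-periodic points of a map of degree $d\ge 2$ is bounded in terms of $d$ and $[K:\Q]$. For polynomials, Benedetto \cite{benedetto} proved a bound that also depends on the number of places of bad reduction. For $z^d+c$, Looper \cite{looper} obtained bounds conditional on forms of the $abc$ conjecture, and Zhang \cite{zhang} recently proved an unconditional bound over each fixed number field when $d\ge 4$. Zhang isolates two obstacles to making this bound depend only on the degree of the field: the size of a finite group of Kummer classes, and certain Mordell--Weil ranks.

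\subsection{Main results} Our main theorem settles the problem for cliques in every degree and for every exponent other than $2$.

\begin{thm}\label{main_thm}
For all integers $m\ge 3$ and $D\ge 1$, the quantity $N(m,D)$ is finite. That is, the $m$-cliques in number fields of degree at most $D$ have bounded length.
\end{thm}

The proof does not provide an explicit value for $N(m,D)$, and it does not apply to $m=2$. A lower bound of order $\log D\log\log D$ is given in Remark \ref{lower_rem}.

Our first application concerns the primes that can divide the period of a rational periodic point. The bound involves no Mordell--Weil rank over $K$, and it involves the class group of $K$ only through the poles of the constant term.

\begin{thm}\label{period_thm}
Let $m\ge 3$ and $D,s,h\ge 1$ be integers. There is a constant $B=B(m,D,s,h)$ with the following property. Let $d\ge 4$ satisfy $d\equiv 1\pmod m$, let $K$ be a number field of degree at most $D$, and let $S$ be a set of at most $s$ places of $K$ containing the archimedean places and those dividing $d$. Suppose that
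\[f=a_dz^d+\cdots+a_1z+c,\qquad a_d\in\calO_S^*,\quad a_1,\ldots,a_{d-1}\in\calO_S,\quad c\in K,\]
and that $\#\Cl_S(c)[m]\le h$. Then every prime dividing the period of a periodic point of $f$ in $K$ is at most $B$.
\end{thm}

\begin{cor}\label{unicritical_cor}
Let $d\ge 4$ and $D\ge 1$. Only finitely many primes divide the period of a $K$-rational periodic point of some polynomial $z^d+c$, as $c$ ranges over $K$ and $K$ ranges over all number fields of degree at most $D$ whose class number is prime to $d-1$.
\end{cor}

These statements fall short of the Morton--Silverman conjecture for the polynomials in question. They do not bound the exponents of the small primes dividing a period, and they retain a hypothesis on ideal classes.

Our second application concerns full level structures when the level is fixed and the genus grows.

\begin{thm}\label{division_thm}
Let $m\ge 3$, and set $M=m$ if $m$ is odd and $M=2m$ if $m$ is even. Let $K$ be a number field of degree at most $D$, let $f\in K[x]$ be squarefree of degree $n\ge 5$, and let $J$ be the Jacobian of the smooth projective model of $y^m=f(x)$. If every point of $J[M]$ is defined over $K$, then $n\le N(m,D)+1$.
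\end{thm}

For example, the cyclic trigonal curves $y^3=f(x)$, with $f$ squarefree, whose Jacobians have all of their $3$-torsion defined over a field of degree at most $D$ have bounded genus. The corresponding question for the $4$-torsion of hyperelliptic Jacobians leads back to the open problem of square differences; see Yelton \cite{yelton}.

\subsection{Methods} Cliques of length $n$ are parametrized by a Kummer cover of the braid arrangement, of the type studied by Hirzebruch \cite{hirzebruch}. This variety has dimension less than $n$, but it admits $\binom n3$ independent maps to the Fermat curve. Following the approach to points of bounded degree on curves used by Harris and Silverman \cite{harris-silverman}, Abramovich and Harris \cite{abramovich-harris}, and Frey \cite{frey}, we add the conjugates of a point in an abelian variety and apply Faltings's theorem on rational points of subvarieties \cite{faltings_lang}. This gives an algebraic relation among the conjugates of a clique.

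The difficulty is that conjugates can cancel in such a sum. For instance, the fibers over rational numbers of a coordinate function on the Fermat curve all have the same sum. The new step is a degeneration which rules out systematic cancellation. From arbitrarily long cliques we extract a variety in which the terms are generic, much as one extracts an indiscernible sequence in model theory. We then let all the terms approach one point of that variety along a common tangent direction. In the limit the conjugate cliques agree up to scaling and roots of unity, and Ramsey's theorem removes the roots of unity.

The link between periodic points and Fermat curves used in Theorem \ref{period_thm} is due to Zhang \cite{zhang}. Colorings by power classes were applied to the arithmetic of curves by Im and Larsen \cite{im-larsen}. Theorem \ref{division_thm} relies on the standard descent map for cyclic covers of the line; see Poonen and Schaefer \cite{poonen-schaefer}.

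\subsection{Outline} Section \ref{configuration_section} introduces the varieties that parametrize cliques and derives the relation satisfied by conjugate cliques. Section \ref{degeneration_section} contains the degeneration argument and the proof of Theorem \ref{main_thm}. Theorem \ref{period_thm} and its corollary are proved in Section \ref{period_section}, and Theorem \ref{division_thm} in Section \ref{division_section}.

\section{Varieties of configurations}\label{configuration_section}
Fix an integer $m\ge 3$. In this section we show that the conjugates of a clique defined over a field of degree $e$ satisfy a relation which fails for $e$ equal copies of a generic clique. The precise statement is Proposition \ref{relation_prop}.

\subsection{The varieties $U_n$} Let $I$ be a nonempty set of positive integers and $\Omega$ a field of characteristic $0$. A \textbf{configuration} on $I$ over $\Omega$ is a family $y=(y_{ij})$ of nonzero elements of $\Omega$, indexed by the pairs $i<j$ in $I$, such that
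\begin{equation}\label{configuration_eqn}
y_{ij}^m+y_{jl}^m=y_{il}^m\qquad\text{for all } i<j<l.
\end{equation}
These equations hold if and only if there are elements $x_i\in\Omega$, necessarily distinct, such that
\begin{equation}\label{root_eqn}
y_{ij}^m=x_j-x_i\qquad\text{for all } i<j.
\end{equation}
Indeed, if $i_0$ is the least element of $I$, we may take $x_{i_0}=0$ and $x_j=y_{i_0j}^m$ for $j>i_0$. Thus a configuration is an $m$-clique, taken up to translation, together with a choice of an $m$th root of each difference.

For $n\ge 3$, let $U_n$ be the scheme over $\Q$ of configurations on $\{1,\ldots,n\}$. It is the closed subscheme of a torus of dimension $\binom n2$ defined by \eqref{configuration_eqn}. The multiplicative group $\G_{\mathrm m}$ acts on $U_n$ by scaling all coordinates by the same factor. Over $\Qbar$, the group $G=\mu_m^{\binom n2}$ also acts, by multiplying each coordinate by its own root of unity.

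\begin{lem}\label{irreducible_lem}
The scheme $U_n$ is a smooth, geometrically irreducible variety of dimension $n-1$.
\end{lem}
\begin{proof}
Normalize $x_1=0$. By \eqref{root_eqn}, the scheme $U_n$ is the finite \'etale cover of a dense open subset of $\A^{n-1}$ obtained by extracting $m$th roots of the linear forms $x_j-x_i$. These forms are pairwise nonproportional, so their classes in $\Qbar(x_2,\ldots,x_n)^*$ modulo $m$th powers generate a free $\Z/m\Z$-module of rank $\binom n2$. By Kummer theory the cover is geometrically connected.
\end{proof}

\subsection{Maps to the Fermat curve} Let $F$ be the smooth projective curve with affine equation $u^m+v^m=1$, let $J_F$ be its Jacobian, and let $\iota:F\to J_F$ be the embedding over $\Q$ with base point $(0,1)$. Let $\calT$ be the set of triples $i<j<l$ in $\{1,\ldots,n\}$. For $T=(i,j,l)\in\calT$ we have a morphism
\[\pi_T:U_n\to F,\qquad y\mapsto(y_{ij}/y_{il},\,y_{jl}/y_{il}).\]
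It is nonconstant, since the $m$th power of its first coordinate is $(x_j-x_i)/(x_l-x_i)$. Together these morphisms define
\[\Phi:U_n\to J_F^{\calT},\qquad y\mapsto\big(\iota(\pi_T(y))\big)_{T\in\calT}.\]
The map $\Phi$ is defined over $\Q$ and is invariant under scaling.

\begin{lem}\label{span_lem}
Let $e\ge 1$, and let $B$ be a translate of an abelian subvariety of $J_F^{\calT}$ over $\Qbar$. If $e\,\Phi(y)\in B$ for every $y\in U_n(\Qbar)$, then $\dim B\ge\binom n3$.
\end{lem}
\begin{proof}
Since $m\ge 3$, the differential $\omega=du/v^{m-1}$ is regular on $F$. It is therefore the pullback under $\iota$ of a regular differential on $J_F$. Pulling the latter back to $J_F^{\calT}$ by the $T$th projection, and then to $U_n$ by $e\,\Phi$, we obtain $e\,\pi_T^*\omega$. The map $e\,\Phi$ factors through $B$, whose space of regular differentials has dimension $\dim B$. Hence the forms $\pi_T^*\omega$ span a space of dimension at most $\dim B$.

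It remains to see that these forms are linearly independent. Each is nonzero because $\pi_T$ is nonconstant. For $\alpha,\beta\in\mu_m$, the automorphism $(u,v)\mapsto(\alpha u,\beta v)$ multiplies $\omega$ by $\alpha\beta$. Consequently, if $T=(i,j,l)$, then $\zeta\in G$ multiplies $\pi_T^*\omega$ by $\zeta_{ij}\zeta_{jl}\zeta_{il}^{-2}$. Distinct triples give distinct characters of $G$, and eigenvectors for distinct characters are linearly independent.
\end{proof}

\subsection{A relation among conjugates} The only deep result used in the proof of Theorem \ref{main_thm} is the following.

\begin{thm}[Faltings \cite{faltings_lang}]\label{faltings_thm}
Let $A$ be an abelian variety over a number field $k$, and let $Y\subseteq A$ be a closed subvariety. There are finitely many translates $B_1,\ldots,B_t$ of abelian subvarieties of $A_{\bar k}$, each contained in $Y_{\bar k}$, whose union contains $Y(k)$.
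\end{thm}

A closed subset $Z$ of $U_n^e$, defined over $\Qbar$, will be called \textbf{homogeneous} if it is stable under the group $\G_{\mathrm m}^e$, which scales the $e$ factors independently. The \textbf{diagonal} of $U_n^e$ is the set of points $(y,\ldots,y)$.

\begin{prop}\label{relation_prop}
Let $e\ge 1$ and $n\ge 3$ satisfy $n(n-1)>6e$. There is a homogeneous closed subset $Z\subseteq U_n^e$ with the following properties.
\begin{enumerate}[(a)]
\item\label{relation_conjugates} If $K$ is a number field of degree $e$ with embeddings $\sigma_1,\ldots,\sigma_e$ into $\Qbar$, then $(\sigma_1y,\ldots,\sigma_ey)\in Z$ for every $y\in U_n(K)$.
\item\label{relation_diagonal} The diagonal is not contained in $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the morphism
\[\Sigma:U_n^e\to J_F^{\calT},\qquad(y^1,\ldots,y^e)\mapsto\Phi(y^1)+\cdots+\Phi(y^e),\]
and let $Y$ be the Zariski closure of its image. The variety $U_n^e$ has dimension $e(n-1)$, and $\Sigma$ is constant on the orbits of $\G_{\mathrm m}^e$, which have dimension $e$. Therefore
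\begin{equation}\label{dimension_eqn}
\dim Y\le e(n-2)<\binom n3.
\end{equation}
Apply Theorem \ref{faltings_thm} to $Y$ over $\Q$, and set $Z=\Sigma^{-1}(B_1\cup\cdots\cup B_t)$. This is a homogeneous closed set.

In the situation of \eqref{relation_conjugates}, the point $\sum_a\Phi(\sigma_ay)$ is fixed by $\Gal(\Qbar/\Q)$. It thus lies in $Y(\Q)$, and \eqref{relation_conjugates} follows.

Suppose that $Z$ contains the diagonal. Since $U_n$ is geometrically irreducible, a single translate $B_i$ contains $e\,\Phi(y)$ for all $y$. Lemma \ref{span_lem} then gives $\dim Y\ge\dim B_i\ge\binom n3$, contrary to \eqref{dimension_eqn}. This proves \eqref{relation_diagonal}.
\end{proof}

\section{Degeneration to the diagonal}\label{degeneration_section}
We now show that a relation of the kind found in Proposition \ref{relation_prop} cannot hold throughout a long clique. The argument is purely geometric. Its conclusion, Proposition \ref{diagonal_prop}, is then used to prove Theorem \ref{main_thm}.

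\subsection{Admissible systems} Fix $e\ge 1$, $n\ge 3$, and a homogeneous closed subset $Z\subseteq U_n^e$. Let $\Omega$ be a field containing $\Qbar$. A \textbf{system} on $I$ over $\Omega$ is an $e$-tuple $(y^1,\ldots,y^e)$ of configurations on $I$ over $\Omega$; here and below, the superscripts $1,\ldots,e$ and $a$ are labels. The \textbf{length} of the system is $\#I$. We identify each $n$-element subset of $I$ with $\{1,\ldots,n\}$ in increasing order, and we call the system \textbf{admissible} if its restriction to every such subset is a point of $Z(\Omega)$.

Admissibility is expressed by polynomial equations over $\Qbar$ in the coordinates $y^a_{ij}$. It is preserved when $I$ is replaced by a subset, and when each configuration $y^a$ is scaled by a nonzero factor of its own.

\begin{lem}\label{generic_lem}
Suppose that there are admissible systems over $\Qbar$ of arbitrarily large finite length. Then there exist an algebraically closed field $\Omega$ of infinite transcendence degree over $\Qbar$ and an irreducible closed subvariety $W\subseteq\A^e_{\Omega}$ such that the following hold.
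\begin{enumerate}[(a)]
\item\label{generic_nonconstant} None of the $e$ coordinate functions is constant on $W$.
\item\label{generic_lift} Let $\Omega'$ be an algebraically closed extension of $\Omega$, and let $N\ge n$. Suppose that $w_1,\ldots,w_N\in W(\Omega')$ satisfy $w_i^a\ne w_j^a$ for all $a$ and all $i\ne j$. Then there is an admissible system on $\{1,\ldots,N\}$ over $\Omega'$ such that
\[(y^a_{ij})^m=w_j^a-w_i^a\qquad\text{for all $a$ and all $i<j$}.\]
\end{enumerate}
\end{lem}
\begin{proof}
Form the ring of Laurent polynomials over $\Qbar$ in variables $y^a_{ij}$, where $1\le a\le e$ and $i<j$ range over all positive integers. Consider the ideal generated by the equations \eqref{configuration_eqn} for each $a$, together with the equations of $Z$ for each $n$-element set of indices. By hypothesis, any finitely many of these generators have a common zero, so the ideal is proper. Choose a maximal ideal containing it, and embed the residue field in a field $\Omega$ as in the statement. We obtain an admissible system $(y^a)$ over $\Omega$ on the set of all positive integers.

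Choose $x_i^a\in\Omega$ with $(y^a_{ij})^m=x^a_j-x^a_i$, and put $X_i=(x_i^1,\ldots,x_i^e)\in\A^e(\Omega)$. Among the closed subsets of $\A^e_{\Omega}$ that contain $X_i$ for infinitely many $i$, let $W$ be a minimal one. Then $W$ is irreducible. After discarding some indices, we may assume that every $X_i$ lies in $W$. By minimality, every infinite subsequence of the $X_i$ is Zariski dense in $W$. For each $a$ the elements $x_i^a$ are distinct, and this proves \eqref{generic_nonconstant}.

We claim that, for every $N\ge 1$, the points $(X_{i_1},\ldots,X_{i_N})$ with $i_1<\cdots<i_N$ are Zariski dense in $W^N$. Suppose that a regular function $P$ vanishes at all of them. For fixed $i_1<\cdots<i_{N-1}$, the function $P(X_{i_1},\ldots,X_{i_{N-1}},\,\cdot\,)$ vanishes at infinitely many $X_i$, hence on $W$. By induction on $N$, the function $P(\,\cdot\,,w)$ vanishes on $W^{N-1}$ for every $w\in W(\Omega)$. The claim follows.

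Now let $V$ be the Zariski closure, in $W^N\times\A^{e\binom N2}_{\Omega}$, of the set of points
\[\big((X_{i_r})_{r},\ (y^a_{i_ri_t})_{a,\,r<t}\big),\qquad i_1<\cdots<i_N.\]
Denote the coordinates on this space by $w_r^a$ and $\eta^a_{rt}$. The equations $(\eta^a_{rt})^m=w^a_t-w^a_r$ hold on $V$, as do the polynomial equations expressing that $(\eta^a)$ is admissible, because all of them hold on a dense subset. The first equations show that the projection $V\to W^N$ is finite. Its image is dense by the claim, so the projection is surjective. Hence the point $(w_1,\ldots,w_N)$ in \eqref{generic_lift} lifts to $V(\Omega')$. The coordinates $\eta^a_{rt}$ of the lift are nonzero, and they form the required system.
\end{proof}

\begin{prop}\label{diagonal_prop}
If there are admissible systems over $\Qbar$ of arbitrarily large finite length, then $Z$ contains the diagonal of $U_n^e$.
\end{prop}
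\begin{proof}
Let $\Omega$ and $W$ be as in Lemma \ref{generic_lem}. By Ramsey's theorem, there is an integer $N\ge n$ such that every coloring of the pairs in $\{1,\ldots,N\}$ with $m^e$ colors has a monochromatic subset of size $n$. Choose $s_1,\ldots,s_N\in\Omega$ algebraically independent over $\Qbar$.

The coordinate functions are nonconstant on $W$ and the characteristic is $0$, so there is a smooth point of $W$ at which all of their differentials are nonzero. At this point we can choose a tangent vector $\xi=(\xi_1,\ldots,\xi_e)$ with every $\xi_a\ne 0$. By smoothness, there is a formal arc $\varphi(t)\in W(\Omega[[t]])$ with $\varphi'(0)=\xi$.

Let $\varepsilon$ be an indeterminate, and set $w_i=\varphi(s_i\varepsilon^m)$ for $1\le i\le N$. Then
\[w^a_j-w^a_i=\xi_a(s_j-s_i)\,\varepsilon^m+O(\varepsilon^{2m}).\]
These differences are nonzero for $i\ne j$. Lemma \ref{generic_lem}\eqref{generic_lift} therefore provides an admissible system $(y^a)$, over an algebraic closure of $\Omega((\varepsilon))$, with $(y^a_{ij})^m=w^a_j-w^a_i$. Choose $c_a\in\Omega$ with $c_a^m=\xi_a$. By Hensel's lemma, each $y^a_{ij}$ lies in $\Omega[[\varepsilon]]$ and has the form
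\[y^a_{ij}=c_a\varepsilon\,\big(z^a_{ij}+O(\varepsilon)\big),\qquad\text{where } z^a_{ij}\in\Omega\text{ and }(z^a_{ij})^m=s_j-s_i.\]
Scaling $y^a$ by $(c_a\varepsilon)^{-1}$ gives an admissible system whose coordinates are units of $\Omega[[\varepsilon]]$. Reducing modulo $\varepsilon$, we find that $(z^1,\ldots,z^e)$ is an admissible system over $\Omega$.

The element $(z^a_{ij})^m$ does not depend on $a$. We may therefore color the pair $i<j$ by
\[\big(z^a_{ij}/z^1_{ij}\big)_{1\le a\le e}\in\mu_m^e.\]
Let $I$ be a monochromatic subset of size $n$, with color $(\zeta_1,\ldots,\zeta_e)$, and let $z\in U_n(\Omega)$ be the restriction of $z^1$ to $I$. The restriction of $z^a$ to $I$ is then $\zeta_az$, so $(\zeta_1z,\ldots,\zeta_ez)\in Z(\Omega)$. Since $Z$ is homogeneous, it follows that $(z,\ldots,z)\in Z(\Omega)$.

The coordinates of $z$ generate a field containing $s_j-s_i$ for all $i,j\in I$, and so of transcendence degree $n-1$ over $\Qbar$. By Lemma \ref{irreducible_lem}, $z$ is a generic point of $U_n$ over $\Qbar$. As $Z$ is closed and defined over $\Qbar$, it contains the whole diagonal.
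\end{proof}

\subsection{Proof of Theorem \ref{main_thm}} It suffices to bound the length of $m$-cliques in number fields of one fixed degree $e$. Choose $n\ge 3$ with $n(n-1)>6e$, and let $Z$ be the set given by Proposition \ref{relation_prop}.

Let $x_1,\ldots,x_N$ be an $m$-clique in a field $K$ of degree $e$, and choose $y_{ij}\in K$ with $y_{ij}^m=x_j-x_i$. The conjugates $\sigma_1y,\ldots,\sigma_ey$ form a system of length $N$ over $\Qbar$, and this system is admissible by Proposition \ref{relation_prop}\eqref{relation_conjugates}. If $N$ could be arbitrarily large, Proposition \ref{diagonal_prop} would show that $Z$ contains the diagonal. This contradicts Proposition \ref{relation_prop}\eqref{relation_diagonal}. \qed

\subsection{Differences in several power classes} The following form of Theorem \ref{main_thm} is the one needed for periodic points.

\begin{cor}\label{classes_cor}
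Let $m\ge 3$ and $D,t\ge 1$. There is a constant $R(m,D,t)$ with the following property. If $x_1,\ldots,x_n$ are distinct elements of a number field $K$ of degree at most $D$, and the differences $x_j-x_i$ with $i<j$ lie in at most $t$ cosets of $K^{*m}$ in $K^*$, then $n<R(m,D,t)$.
\end{cor}
\begin{proof}
By Ramsey's theorem, we may choose $R=R(m,D,t)$ so that every coloring of the pairs in a set of size $R$ with $t$ colors has a monochromatic subset of size $N(m,D)+1$. Suppose that $n\ge R$, and color the pair $i<j$ by the coset of $x_j-x_i$. If $I$ is a monochromatic subset of size $N(m,D)+1$, with color $\delta K^{*m}$, then $(x_i/\delta)_{i\in I}$ is an $m$-clique in $K$. Its length exceeds $N(m,D)$, a contradiction.
\end{proof}

\begin{rem}\label{lower_rem}
The sequence $1,2,\ldots,n$ is an $m$-clique in the field generated by the real $m$th roots of the primes $p\le n$. This field has degree at most $m^{\pi(n)}$, where $\pi(n)$ is the number of such primes. By the prime number theorem,
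\[N(m,D)\ge(1+o(1))\,\frac{\log D\,\log\log D}{\log m}\qquad\text{as } D\to\infty.\]
\end{rem}

\section{Periods of polynomial maps}\label{period_section}
This section contains the proofs of Theorem \ref{period_thm} and Corollary \ref{unicritical_cor}. Let $K$, $S$, and $f$ be as in the theorem. We regard a place $v\notin S$ as a valuation with value group $\Z$, and write $|\cdot|$ for a corresponding absolute value.

\subsection{Distances between periodic points} The next lemma describes the valuations of differences within a cycle. Part \eqref{distance_good} is the basis of the dynamical units of Narkiewicz \cite{narkiewicz} and Morton and Silverman \cite{morton-silverman_units}. For $z^d+c$, part \eqref{distance_bad} is due to Zhang \cite[\S 2]{zhang}, and the same argument applies here.

\begin{lem}\label{distance_lem}
Suppose that $x\in K$ has period $pq$ for $f$, where $p$ is prime. For $i\in\Z/p\Z$, set $x_i=f^{qi}(x)$. Let $v\notin S$, and let $i\ne j$.
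\begin{enumerate}[(a)]
\item\label{distance_good} If $v(c)\ge 0$, then $v(x_j-x_i)=v(x_1-x_0)$.
\item\label{distance_bad} If $v(c)<0$, then $v(x_j-x_i)\equiv v(x_1-x_0)\pmod{d-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $v(c)\ge 0$. If $|z|>1$, then $|f(z)|=|z|^d$ and $z$ has an unbounded orbit. Hence all periodic points are $v$-integral. Since $f^q$ has $v$-integral coefficients, we have $|x_{i+k+1}-x_{i+1}|\le|x_{i+k}-x_i|$ for all $i$ and $k$. Going around the cycle, we see that $\delta_k:=|x_{i+k}-x_i|$ is independent of $i$. The ultrametric inequality gives $\delta_{rk}\le\delta_k$ for every $r$. Any two nonzero elements of $\Z/p\Z$ are multiples of each other, so $\delta_k=\delta_1$ for all $k\ne 0$. This proves \eqref{distance_good}.

Now suppose that $v(c)<0$, and put $\rho=|c|^{1/d}>1$. If $|z|>\rho$, then $|f(z)|=|z|^d$ and the orbit of $z$ is unbounded. If $|z|<\rho$, then $|f(z)|=|c|>\rho$. Thus every periodic point has absolute value $\rho$.

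Let $y\ne y'$ be periodic points in $K$ with $|y-y'|<\rho$. In the expression
\[\frac{f(y)-f(y')}{y-y'}=\sum_{k=1}^d a_k\sum_{r=0}^{k-1}y^r(y')^{k-1-r},\]
the terms with $k<d$ have absolute value at most $\rho^{d-2}$. The term with $k=d$ has absolute value $\rho^{d-1}$, because $y'/y$ reduces to $1$ and both $a_d$ and $d$ are units at $v$. Therefore $|f(y)-f(y')|=\rho^{d-1}|y-y'|$.

The distance between two periodic points never exceeds $\rho$. It follows that, for some $t\ge 0$, the points $f^t(x_i)$ and $f^t(x_j)$ are at distance exactly $\rho$. Taking the least such $t$, we obtain $|x_j-x_i|=\rho^{1-t(d-1)}$. Since $|x|=\rho$, this says that
\[v(x_j-x_i)=\big(1-t(d-1)\big)\,v(x)\equiv v(x)\pmod{d-1}.\]
The same congruence holds for $x_1-x_0$, and \eqref{distance_bad} follows.
\end{proof}

\subsection{Proof of Theorem \ref{period_thm}} Let $H$ be the group of elements $r\in K^*$ such that $r\calO_S=\mathfrak a^m$ for a fractional ideal $\mathfrak a$ supported on the primes $v\notin S$ with $v(c)<0$. Sending $r$ to the class of $\mathfrak a$ defines a homomorphism $H\to\Cl_S(c)[m]$, whose kernel is contained in $\calO_S^*K^{*m}$. By Dirichlet's unit theorem, $\calO_S^*$ is generated by at most $s$ elements. Hence the image of $H$ in $K^*/K^{*m}$ has order at most $hm^s$.

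Suppose that the prime $p$ divides the period of a periodic point of $f$ in $K$, and define the distinct points $x_0,\ldots,x_{p-1}$ as in Lemma \ref{distance_lem}. Since $m$ divides $d-1$, the lemma shows that $(x_j-x_i)/(x_1-x_0)\in H$ for all $i\ne j$. The differences $x_j-x_i$ thus lie in at most $hm^s$ cosets of $K^{*m}$. By Corollary \ref{classes_cor}, we have $p<R(m,D,hm^s)$. \qed

\begin{proof}[Proof of Corollary \ref{unicritical_cor}]
Take $m=d-1$, and let $S$ consist of the archimedean places of $K$ and those dividing $d$, so that $\#S\le dD$. The group $\Cl_S(c)$ is a subquotient of the class group of $K$, whose order is prime to $m$. Theorem \ref{period_thm} therefore applies with $s=dD$ and $h=1$.
\end{proof}

\section{Division fields of superelliptic Jacobians}\label{division_section}
We conclude with Theorem \ref{division_thm}, whose notation and hypotheses are in force throughout this section. Let $C$ be the smooth projective model of $y^m=f(x)$. Let $a_1,\ldots,a_n\in\Qbar$ be the roots of $f$, and set $P_i=(a_i,0)$. At $P_i$, the function $y$ is a uniformizer and $x-a_i$ vanishes to order $m$.

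Since $n\ge 5$, the curve $C$ has positive genus, and the Weil pairing on $J[m]$ shows that $K$ contains a primitive $m$th root of unity $\zeta$. Thus the automorphism $\tau:(x,y)\mapsto(x,\zeta y)$ is defined over $K$. Note also that
\begin{equation}\label{divisor_eqn}
\dv\left(\frac{x-a_i}{x-a_j}\right)=m(P_i-P_j).
\end{equation}
Hence the class of $P_i-P_j$ lies in $J[m]$, and so in $J(K)$.

\begin{lem}\label{roots_lem}
The roots $a_1,\ldots,a_n$ belong to $K$.
\end{lem}
\begin{proof}
Let $\sigma\in\Gal(\Qbar/K)$ and $i\ne j$. Since $\sigma$ fixes the class of $P_i-P_j$, there is a function $g$ with
\[\dv g=\sigma P_i-\sigma P_j-P_i+P_j.\]
This divisor is fixed by $\tau$, so $g$ is an eigenvector for $\tau$. It follows that $g=y^kr(x)$ for some integer $k$ and some $r\in\Qbar(x)$. The order of $g$ at each of the points $P_1,\ldots,P_n$ is therefore congruent to $k$ modulo $m$. As $n\ge 5$, one of these orders is $0$, so all of them are divisible by $m$. They are at most $2$ in absolute value and $m\ge 3$, so $\dv g=0$. Thus $\sigma P_i+P_j=P_i+\sigma P_j$, which forces $\sigma P_i=P_i$.
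\end{proof}

\begin{lem}\label{cross_lem}
For distinct indices $i,j,k,l$, the cross-ratio
\[\frac{(a_k-a_i)(a_l-a_j)}{(a_k-a_j)(a_l-a_i)}\]
is an $m$th power in $K$.
\end{lem}
\begin{proof}
The quotient of $C$ by $\langle\tau\rangle$ is $\PP^1$, so $\sum_{r=0}^{m-1}\tau^r=0$ on $J$. Hence $m=\sum_{r=0}^{m-1}(1-\tau^r)$ is a multiple of $1-\tau$, and $1-\tau$ is surjective on $J(\Qbar)$.

Let $T$ be the class of $P_k-P_l$, and choose $Q\in J(\Qbar)$ with $(1-\tau)Q=T$. Since $\tau T=T$, we have $\tau^rQ=Q-rT$. Summing over $0\le r<m$ gives $mQ=\binom m2T$. As $mT=0$, it follows that $MQ=0$, and therefore $Q\in J(K)$.

By Lemma \ref{roots_lem}, the curve $C$ has a $K$-rational point. The class $Q$ is thus represented by a $K$-rational divisor $\Delta$, which we may choose with support disjoint from $P_1,\ldots,P_n$. Then
\[P_k-P_l=\Delta-\tau\Delta+\dv g\]
for some $g\in K(C)^*$, and $g$ has neither a zero nor a pole at $P_i$ or $P_j$. Evaluate the function $\psi=(x-a_i)/(x-a_j)$ on both sides. Since $\psi$ is invariant under $\tau$, Weil reciprocity and \eqref{divisor_eqn} give
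\[\frac{\psi(P_k)}{\psi(P_l)}=\psi(\dv g)=g(\dv\psi)=\left(\frac{g(P_i)}{g(P_j)}\right)^m.\]
The left-hand side is the cross-ratio in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{division_thm}]
For $1\le i<n$, set $x_i=1/(a_i-a_n)\in K$. If $i,k,l<n$ are distinct, then
\[\frac{x_k-x_i}{x_l-x_i}=\frac{(a_k-a_i)(a_l-a_n)}{(a_k-a_n)(a_l-a_i)}\in K^{*m}\]
by Lemma \ref{cross_lem}. Thus, for fixed $i$, all the differences $x_k-x_i$ with $k\ne i$ have the same class $\delta_i\in K^*/K^{*m}$. Clearly $\delta_k=-\delta_i$ for $k\ne i$. In particular $\delta_1=-\delta_2=\delta_3=-\delta_1$, so $-1$ is an $m$th power in $K$ and all the $\delta_i$ are equal. The elements $x_i/(x_2-x_1)$, for $1\le i<n$, therefore form an $m$-clique in $K$. Hence $n-1\le N(m,D)$, and this bound is finite by Theorem \ref{main_thm}.
\end{proof}

\end{document}
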